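# Multiple Hamiltonian Structures for the Toda Lattices of All Simple Lie Groups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*The multi-Hamiltonian theory of the finite nonperiodic Toda lattice is extended from the classical Lie algebras to every simple Lie algebra. After two Casimirs are adjoined, the lattices of types $F_4$, $E_6$, $E_7$, $E_8$ acquire a second Poisson bracket, compatible with the linear one, and two Lenard chains which run through all the basic invariants. One Casimir is shown to be insufficient. With more Casimirs we obtain as many compatible brackets as desired. The brackets are generated by master symmetries built from periods of simple surface singularities.*

## I. INTRODUCTION

The subject of this paper is the Toda lattice of a complex simple Lie algebra $\mathfrak g$ of rank $r$, as defined by Bogoyavlensky [4] and Kostant [19]. We determine its master symmetries and use them to give it a multi-Hamiltonian formulation. The construction is the same for all $\mathfrak g$, and its main interest lies in the exceptional cases.

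We recall the model case. In Flaschka's variables the lattice of type $A_r$ has a linear bracket $\pi_1$ and a quadratic bracket $\pi_2$, due to Adler [1]. They are compatible in the sense of Magri [22], and the functions $H_p=\frac1p\operatorname{tr}L^p$ satisfy the Lenard relations
$$\pi_2\nabla H_p=\pi_1\nabla H_{p+1}.\tag{1}$$
The chain starts at $\operatorname{tr}L$, a Casimir of $\pi_1$. To have this function available one works in $gl(r+1)$, that is, one adjoins a Casimir to the $2r$-dimensional phase space. Damianou [6] produced an infinite hierarchy of brackets by means of master symmetries. Faybusovich and Gekhtman [10] wrote this hierarchy in spectral variables, and Gelfand and Zakharevich [13] showed that the pencil spanned by $\pi_1,\pi_2$ is generically of Kronecker type.

In [7] Damianou began the same program for the other simple Lie algebras and treated $B_r$. The types $C_r$ and $D_r$ followed [23], [9]. His review [8] records the exceptional case as an open problem, and we know of no published solution. One difficulty is visible in (1). A homogeneous bracket raises degrees by a fixed amount, but the degrees of the basic invariants of $F_4,E_6,E_7,E_8$ are not in arithmetic progression.

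They do fall into *two* progressions with a common difference, and we show that these are the Lenard chains of a Poisson pencil. For $E_8$, with subscripts denoting degrees, the chains are
$$C_{-4}\to H_2\to H_8\to H_{14}\to H_{20},\qquad C_6\to H_{12}\to H_{18}\to H_{24}\to H_{30}.\tag{2}$$
Here $C_{-4}$ and $C_6$ are two adjoined Casimirs, and an arrow $H\to H'$ means $\pi_2\nabla H=\pi_1\nabla H'$. The ten functions in (2) are the coefficients of a deformation of the surface $y^2+x^3+t^5=0$, and the second bracket comes from multiplication by $t$.

We should say precisely in what sense this solves the problem. The first bracket is the usual linear one. The Toda lattice is the restriction of a bi-Hamiltonian system to the level where the adjoined Casimirs vanish; on the other levels the Hamiltonians are deformed. Extensions of this kind are customary for finite dimensional systems; see [16]. The new brackets are convergent power series in the Casimirs, with coefficients polynomial in the Flaschka variables. For $E_7$ we prove that the second bracket is a polynomial. We do not claim this in general, nor do we claim a recursion operator on the unextended space. Finally, every integrable system has a trivial extension with $r$ Casimirs, in which no relation links two of its integrals. The point here is that two Casimirs suffice, and that the invariants generate one another.

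Several ideas are borrowed. The action-angle variables come from the known description of the Toda lattice by centralizers [19], [3]. Simple singularities were used for exceptional Toda systems, for another purpose, by Lerche and Warner [20]. Linear systems of Poisson structures on a surface give compatible brackets on other moduli spaces in the work of Hurtubise and Markman [15] and of Hua and Polishchuk [14]. The identity which gives us the Jacobi identity is of the type studied by Gelfand, Kapranov and Zelevinsky [12]. The use of action variables as an obstruction goes back to Brouzet [5] and Fernandes [11].

Section II lists the results we quote from Lie theory and singularity theory.

In section III we find all polynomial master symmetries of the Toda lattice, for every $\mathfrak g$ (Theorem 1).

Section IV contains the main result (Theorem 2): for every $\mathfrak g$ and every $m$ we construct $m$ compatible brackets satisfying Lenard relations.

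In section V we prove that a bi-Hamiltonian formulation of this kind cannot be achieved with fewer Casimirs (Theorem 3).

## II. BACKGROUND

### Poisson brackets

All functions and tensors are holomorphic. The Hamiltonian vector field $\pi\nabla f$ acts by $g\mapsto\{f,g\}$. For the bracket $\pi_1$ we also denote it by $\chi_f$. Brackets are *compatible* if all their linear combinations are Poisson. If $K_1,\dots,K_r,\Theta_1,\dots,\Theta_r$ are commuting vector fields, then $\sum K_i\wedge\Theta_i$ is Poisson.

A *master symmetry* of a vector field $\chi$ is a vector field $Y$ with $[[Y,\chi],\chi]=0$. We count ordinary symmetries among them.

### Invariant polynomials

Let $G$ be the adjoint group of $\mathfrak g$, $T$ a maximal torus with Lie algebra $\mathfrak h$, and $W$ the Weyl group. We identify $\mathfrak h$ with $\mathfrak h^*$ by an invariant form $\langle\ ,\ \rangle$. Let $\alpha_i$ be the simple roots and $e_{\pm i}$ root vectors for $\pm\alpha_i$, with $\langle e_i,e_{-i}\rangle=1$. Put $\epsilon=\sum e_i$. We write $\mathfrak b_\pm$ for the Borel subalgebras and $N_-$ for the lower unipotent subgroup.

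Let $I=(I_1,\dots,I_r)$ be homogeneous generators of the invariant polynomials on $\mathfrak g$. They identify $\mathfrak h/W$ with $\mathbf C^r$. The following facts are due to Kostant [17], [18] and Solomon [25].

(K1) At a regular element $s$, the gradients $\nabla I_j(s)$ form a basis of the centralizer of $s$. Hence $\ker dI_s=[\mathfrak g,s]$.

(K2) There is an affine subspace $S\subset\epsilon+\mathfrak b_-$ of regular elements such that $I:S\to\mathbf C^r$ and $\mathrm{Ad}:N_-\times S\to\epsilon+\mathfrak b_-$ are isomorphisms.

(K3) A $W$-invariant polynomial vector field on $\mathfrak h$ is uniquely of the form $\sum\kappa_j(I)\nabla I_j$, with polynomial $\kappa_j$. The same holds for holomorphic germs, which may depend on parameters.

### Simple singularities

Let $F_0(x,y,t)$ be a weighted homogeneous simple singularity. Denote by $\mathfrak h'$ and $W'$ the Cartan subalgebra and Weyl group of the corresponding type $A$, $D$ or $E$. Let $U'$ be the span of a monomial basis of $\mathbf C[x,y,t]/(\partial F_0)$, and let $\mathcal E$ be the span of finitely many other monomials.

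For small $v\in U'\oplus\mathcal E$, put $F=F_0+v$, and let $\Sigma_v$ be the surface $F=0$ in a fixed small ball. When $\Sigma_v$ is smooth and $\varphi$ is a polynomial, define $\Pi_p(\varphi)\in H^2(\Sigma_v,\mathbf C)$ by
$$\Pi_p(\varphi)(\delta)=\mathrm{const}\cdot\int_{\mathrm{tube}(\delta)}\frac{\varphi\,dx\,dy\,dt}{F^p}.$$
The integral is over the boundary of a tubular neighbourhood of the cycle $\delta$. The nonzero constant is fixed later. By Leray's formula, $\Pi_1(\varphi)$ is a multiple of the class of the holomorphic form $\varphi\,dx\,dy/F_t$.

The same tube serves for all nearby $v$. So if $v$ and $\varphi$ move with velocities $\dot v$ and $\dot\varphi$, then
$$\Pi_p(\varphi)^{\textstyle\cdot}=\Pi_p(\dot\varphi)-p\,\Pi_{p+1}(\dot v\,\varphi).\tag{3}$$

We use two standard results; see [2] and Looijenga [21].

(S1) The $v$ for which $\Sigma_v$ is singular form a hypersurface $\Delta$. Outside a set of codimension two in the parameter space, $\Delta$ is smooth and the singular surfaces have a single node. For $v\notin\Delta$, the group $H_2(\Sigma_v,\mathbf Z)$ with the negative of its intersection form is the root lattice. The vanishing cycles are roots and the monodromy group is $W'$. Thus $H^2(\Sigma_v,\mathbf C)$ is identified with $\mathfrak h'$, up to $W'$.

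(S2) On $U'$, the map $v\mapsto W'\cdot\Pi_1(1)$ extends to a weighted homogeneous isomorphism $U'\to\mathfrak h'/W'$. It takes $\Delta\cap U'$ onto the discriminant, that is, onto the image of the mirrors.

## III. MASTER SYMMETRIES OF THE GENERALIZED TODA SYSTEMS

### Definition of the systems

The phase space $M=\mathbf C^{2r}$ consists of the Jacobi elements
$$L=\epsilon+b+\sum a_ie_{-i},\qquad b=\sum b_i\alpha_i\in\mathfrak h .$$
The linear bracket $\pi_1$ is given by $\{b_i,a_j\}=\delta_{ij}a_j$, all other brackets being zero. The Toda vector field $\chi$ is generated by
$$\tfrac12\langle L,L\rangle=\tfrac12\langle b,b\rangle+\sum a_i .$$
On the open symplectic leaf $M^\circ=\{a_1\cdots a_r\ne0\}$ we put $a_i=e^{\alpha_i(q)}$, with $e^q\in T$. The symplectic form is then $d\langle b,dq\rangle$.

### Action-angle variables

Choose $\dot w\in G$ representing the longest element of $W$, with $\mathrm{Ad}(\dot w)\sum e_{-i}=\epsilon$. For $L\in M^\circ$, the element $L'=\mathrm{Ad}(\dot we^q)L$ lies in $\epsilon+\mathfrak b_-$. By (K2) there are unique $n,n'\in N_-$ and $s\in S$ with $s=\mathrm{Ad}(n)L=\mathrm{Ad}(n')L'$. Then
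$$z=n'\dot we^qn^{-1}$$
centralizes $s$.

Conversely, let $z=n'\dot we^qn^{-1}$ be any element of the open cell $N_-\dot wTN_-$ which centralizes some $s\in S$. Put $L=\mathrm{Ad}(n^{-1})s$. Then $L\in\epsilon+\mathfrak b_-$ and $\mathrm{Ad}(e^q)L\in\sum e_{-i}+\mathfrak b_+$. So $L$ is a Jacobi element with $a_i=e^{\alpha_i(q)}$. We may therefore identify $M^\circ$ with the submanifold of $N_-\dot wTN_-\times S$ on which $\mathrm{Ad}(z)s=s$.

If $L$ is regular semisimple, write
$$s=\mathrm{Ad}(g)\lambda,\qquad z=ge^\theta g^{-1},\qquad \lambda,\theta\in\mathfrak h .$$
The pair $(\lambda,e^\theta)$ is an algebraic function of $L$, defined up to the simultaneous action of $W$. The components $\lambda_i,\theta_i$ in an orthonormal basis are local coordinates. The level set of $I$ through $L$ is identified with a Zariski open subset of $T$.

**Lemma 1.** *We have*
$$\pi_1=\sum_i\frac{\partial}{\partial\lambda_i}\wedge\frac{\partial}{\partial\theta_i}.\tag{4}$$
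*The fields $\chi_{I_j}$ are independent at every point of $M^\circ$, and $I:M^\circ\to\mathbf C^r$ is a surjective submersion.*

**Proof:** We compute the form $\langle s,z^{-1}dz\rangle$ from the two expressions for $z$. This gives
$$\langle\lambda,d\theta\rangle=\langle b,dq\rangle+\langle\epsilon,n'^{-1}dn'\rangle-\langle\epsilon,n^{-1}dn\rangle .$$
The last two terms are closed, because $\langle\epsilon,\cdot\rangle$ is a character of the Lie algebra of $N_-$. This proves (4).

It follows that $\chi_{I_j}$ is given by $\dot s=0$, $z^{-1}\dot z=\nabla I_j(s)$. By continuity this holds on all of $M^\circ$, and independence follows from (K1).

The image of $I$ is therefore open. It is stable under the scaling $(b,a)\mapsto(\rho b,\rho^2a)$. It also contains $0$: if $(\epsilon,h,f)$ is a principal $sl_2$-triple with $h\in\mathfrak h$, then $\mathrm{Ad}(\exp f)\epsilon=\epsilon-h-f$ is a nilpotent element of $M^\circ$. Hence $I$ is onto. $\Box$

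In particular, a holomorphic function on $M^\circ$ which is constant on the generic level sets is a holomorphic function of $I$, as one sees by using local sections. If it is a regular function, it is a polynomial in $I$.

### Construction of master symmetries

**Theorem 1.**

*i) For each $j$ there is a polynomial vector field $Y_j$ on $M$ such that $Y_j(\lambda)=\nabla I_j(\lambda)$ and $Y_j(\theta)=0$.*

*ii) The polynomial master symmetries of the Toda lattice form a free module over $\mathbf C[I_1,\dots,I_r]$, with basis $Y_1,\dots,Y_r,\chi_{I_1},\dots,\chi_{I_r}$.*

**Proof:** *i)* Let $Z_j$ be the polynomial vector field on $S$ defined by $Z_j(I_l)=\langle\nabla I_j,\nabla I_l\rangle$. By (K1), $Z_j(s)-\nabla I_j(s)$ lies in $[\mathfrak g,s]$. Since $\mathrm{ad}\,s$ has constant rank on the affine space $S$, there is a polynomial map $B_j:S\to\mathfrak g$ with
$$Z_j(s)=[B_j(s),s]+\nabla I_j(s).$$
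Consider the following vector field on $G\times S$:
$$\dot s=[B_j,s]+\nabla I_j(s),\qquad \dot z=B_jz-zB_j .$$
Start from a regular semisimple point of $M^\circ$, and let $g$ evolve by $\dot g=B_jg$. Then $\mathrm{Ad}(g^{-1})s$ follows the flow of $\nabla I_j$ in $\mathfrak h$, while $g^{-1}zg$ is constant. So the field is tangent to $M^\circ$ on a dense set, hence everywhere. Its restriction $Y_j$ is regular on $M^\circ$ and acts on $\lambda,\theta$ as required.

It remains to exclude a pole along $D=\{a_i=0\}$. We work near a generic point of $D$. This point is regular semisimple, so a branch of $\lambda$ is holomorphic there.

On $D$, the element $L$ lies in the maximal parabolic subalgebra defined by $\alpha_i$. Moreover $b_i=\langle L,\varpi_i\rangle$, where the fundamental coweight $\varpi_i$ is central in the Levi factor. Conjugate the Levi component of $L$ into $\mathfrak h$ within the Levi subgroup. We find that on $D$, locally, $b_i$ coincides with $\ell=\langle w\lambda,\varpi_i\rangle$ for some $w\in W$.

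Thus $\ell=b_i+a_i\psi$ with $\psi$ holomorphic, and
$$\chi_\ell=a_i\zeta,\qquad\zeta=\frac{\partial}{\partial a_i}+\chi_\psi-\psi\frac{\partial}{\partial b_i}.$$
Note that $\zeta(a_i)=1$ on $D$. By (4), $\chi_\ell$ commutes with $Y_j$.

Suppose that $Y_j=a_i^{-p}Y$, where $p\ge1$ and $Y$ is holomorphic and not identically zero on $D$. The leading term of $[a_i\zeta,a_i^{-p}Y]=0$ gives $pY+Y(a_i)\zeta=0$ on $D$. Applying this to $a_i$ gives $Y(a_i)=0$, and then $Y=0$ on $D$. This contradiction shows that $Y_j$ is polynomial.

*ii)* We have $\chi=\sum\lambda_i\,\partial/\partial\theta_i$. Write a polynomial vector field as $Y=\sum A_i\,\partial/\partial\lambda_i+A_i'\,\partial/\partial\theta_i$. It is a master symmetry if and only if
$$\chi^2A_i=0,\qquad\chi^2A'_i=2\chi A_i .$$
These equations hold for every element of the stated module.

For the converse, fix a regular $\lambda$ which generates a Zariski dense subgroup of $T$. Such $\lambda$ are dense. The $A_i,A_i'$ are rational functions on $T$.

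A rational function $\varphi$ on $T$ with $\chi\varphi$ constant is itself constant. Indeed, its polar divisor is invariant under a Zariski dense subgroup, so $\varphi$ is a Laurent polynomial, and $\chi$ multiplies each nonconstant monomial by a nonzero number. Applying this repeatedly, we see that $A_i$ and $A_i'$ depend on $\lambda$ only.

Now $[Y,\chi]=\sum A_i\,\partial/\partial\theta_i$ is a polynomial vector field. By Lemma 1 it equals $\sum\kappa_j\chi_{I_j}$, with the $\kappa_j$ polynomials in $I$. Hence $A=\sum\kappa_j\nabla I_j$. The same argument then applies to $Y-\sum\kappa_jY_j=\sum A_i'\,\partial/\partial\theta_i$. The $2r$ fields are generically independent, so the module is free. $\Box$

## IV. A MULTI-HAMILTONIAN FORMULATION FOR EVERY SIMPLE LIE GROUP

### The list of singularities

To each $\mathfrak g$ we attach a simple singularity $F_0$, a symmetry $\gamma$ of $F_0$ preserving $dx\,dy\,dt$, and a $\gamma$-invariant monomial $\tau$. The symmetry is needed only when $\mathfrak g$ is not simply laced, as in Slodowy [24]. In the table, $\omega$ is a primitive cube root of unity.

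| $\mathfrak g$ | $F_0$ | $\gamma(x,y,t)$ | $\tau$ | $k$ | $r_1;\ r_2$ | degrees |
|---|---|---|---|---|---|---|
| $A_r$ | $y^2+x^2+t^{r+1}$ | identity | $t$ | 1 | $r$ | $2,3,\dots,r+1$ |
| $B_r,C_r$ | $y^2+x^2+t^{2r}$ | $(x,-y,-t)$ | $t^2$ | 1 | $r$ | $2,4,\dots,2r$ |
| $G_2$ | $y^2+x^3+t^3$ | $(\omega x,y,\omega^{-1}t)$ | $xt$ | 1 | $2$ | $2,6$ |
| $D_r$, $r\ge4$ | $y^2+x^2t+t^{r-1}$ | identity | $t$ | 2 | $r-1;\ 1$ | $2,4,\dots,2r-2;\ r$ |
| $F_4$ | $y^2+x^3+t^4$ | $(x,-y,-t)$ | $t^2$ | 2 | $2;\ 2$ | $6,12;\ 2,8$ |
| $E_6$ | $y^2+x^3+t^4$ | identity | $t$ | 2 | $3;\ 3$ | $6,9,12;\ 2,5,8$ |
| $E_7$ | $y^2+x^3+xt^3$ | identity | $t$ | 2 | $5;\ 2$ | $2,6,10,14,18;\ 8,12$ |
| $E_8$ | $y^2+x^3+t^5$ | identity | $t$ | 2 | $4;\ 4$ | $12,18,24,30;\ 2,8,14,20$ |

In each case $U'$ can be chosen so that its $\gamma$-invariant part is
$$U=\operatorname{span}\{x^{l-1}\tau^j:\ 1\le l\le k,\ 0\le j<r_l\},\qquad\dim U=r.$$
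For $B_r,C_r$ we take $U'=\operatorname{span}\{1,\dots,t^{2r-2}\}$, for $G_2$ we take $\operatorname{span}\{1,x,t,xt\}$, and for $F_4$ the space listed for $E_6$.

Fix $m\ge2$ and put
$$\mathcal E=\operatorname{span}\{x^{l-1}\tau^j:\ 1\le l\le k,\ r_l\le j\le r_l+m-2\}.$$
This space has dimension $k(m-1)$. The reason for the choice is that
$$fU\subset U\oplus\mathcal E\qquad\text{for every } f\in\mathbf C[\tau]\text{ of degree less than }m.\tag{5}$$

We write $v=u+c$ with $u\in U$ and $c\in\mathcal E$, and we set
$$H^l_p=\text{the coefficient of }x^{l-1}\tau^{r_l-p}\text{ in }v,\qquad 2-m\le p\le r_l .$$
We also put $H^l_{r_l+1}=0$. The $H_p^l$ with $p\le0$ are the coordinates of $c$, and those with $p\ge1$ are the coordinates of $u$.

Give $x,y,t$ the weights for which $F_0$ is homogeneous and $dx\,dy\,dt/F_0$ has weight one. Give the coefficients the degrees which make $F_0+v$ homogeneous. The degrees of $H^l_1,\dots,H^l_{r_l}$ are shown in the last column. They are exactly the degrees of the basic invariants of $\mathfrak g$.

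We regard $\pi_1$ as a bracket on $M\times\mathcal E$, with the coordinates of $c$ as Casimirs.

**Theorem 2.** *Let $\mathfrak g$ be any simple Lie algebra and let $m\ge2$. On a neighbourhood $\mathcal N$ of $M\times\{0\}$ in $M\times\mathcal E$ there are a holomorphic map $u:\mathcal N\to U$ and holomorphic vector fields $X_1,\dots,X_{m-1}$ with the following properties. Put $\pi_{n+1}=-L_{X_n}\pi_1$, and regard the $H^l_p$ as functions on $\mathcal N$ through $v=u+c$.*

*i) $\pi_1,\dots,\pi_m$ are compatible Poisson brackets.*

*ii) At $c=0$, the $H_p^l$ with $p\ge1$ generate the invariant polynomials of $L$. The one of degree two is the Toda Hamiltonian.*

*iii) $\pi_{n+1}\nabla H^l_p=\pi_n\nabla H^l_{p+1}$ for $1\le n<m$ and $2-m\le p\le r_l$.*

*iv) The $H^l_p$ are in involution in all the brackets.*

*v) At every point of $\mathcal N$ with $L\in M^\circ$, the $H^l_p$ with $p\le r_l$ are independent, and every nontrivial linear combination of $\pi_1,\dots,\pi_m$ has rank $2r$.*

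*vi) The $X_n$ are master symmetries of all the fields $\pi_1\nabla H^l_p$.*

*vii) The components of $u$, $X_n$ and $\pi_n$ are power series in $c$ whose coefficients are polynomials in $a,b$.*

The invariant of degree two is always the first member $H^l_1$ of a chain. Therefore the vector field
$$\pi_1\nabla H_1^l=\pi_2\nabla H^l_0=\dots=\pi_m\nabla H^l_{2-m}$$
has $m$ Hamiltonian formulations, and its restriction to $c=0$ is the Toda lattice. Statement *v)* says in particular that the pencil spanned by $\pi_1,\pi_2$ has only Kronecker blocks, at every point with $L\in M^\circ$.

The idea of the proof is to identify the action variable $\lambda$ with the period $\Pi_1(1)$.

### Periods as functions of the actions

**Lemma 2.** *On a ball about the origin of $\mathfrak h\times\mathcal E$ there is a $W$-invariant holomorphic map $u(\lambda,c)$ with values in $U$. For each $f\in\mathbf C[\tau]$ there is also a $W$-equivariant holomorphic map $P_f(\lambda,c)$ with values in $\mathfrak h$. They have the following properties.*

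*i) If $\lambda$ is regular and $v=u(\lambda,c)+c$, then $\Sigma_v$ is smooth. There is a locally constant embedding of $\mathfrak h$ in $H^2(\Sigma_v,\mathbf C)$ under which $\Pi_1(1)=\lambda$ and $\Pi_1(f)=P_f$.*

*ii) The components of $u(\lambda,0)$ generate the $W$-invariant polynomials. In particular $(u,c)$ are coordinates on $\mathfrak h/W\times\mathcal E$ near the origin.*

*iii) If $\lambda$ is given degree one, the components of $u$ and of $P_{\tau^n}$ are homogeneous.*

**Proof:** We first work with $\mathfrak h',W',U'$.

Near a generic point of $\Delta$, let $\delta$ be the vanishing cycle of the node. A cycle orthogonal to $\delta$ can be moved away from the node, so the value of $\Pi_1(f)$ on it extends holomorphically across $\Delta$. The value on $\delta$ tends to zero. Since $\delta\cdot\delta=-2$, these cycles span the rational homology. Thus all branches of $\Pi_1(f)$ are bounded near the point.

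By (S1), the class of $\Pi_1(1)$ in $\mathfrak h'/W'$ is single valued. By the extension theorems of Riemann and Hartogs it defines a holomorphic map $\Psi:U'\oplus\mathcal E\to\mathfrak h'/W'$ near the origin. This map takes $\Delta$ into the discriminant, because the period over $\delta$ vanishes there. By (S2), $(\Psi,c)$ is invertible near the origin. Its inverse defines $u(\lambda,c)$.

For regular $\lambda$, exactly one of the identifications in (S1) makes $\Pi_1(1)$ equal to $\lambda$. We use it to define $P_f=\Pi_1(f)$. This map is equivariant and holomorphic off the mirrors. It is bounded near their generic points, so it extends holomorphically. Homogeneity follows by rescaling $x,y,t$. This proves the lemma when $\gamma$ is the identity.

Otherwise, take a small nonzero constant $u_0\in U$. Then $\Sigma_{u_0}$ is smooth, and $\gamma$ induces an automorphism $\sigma$ of its root system. By (S2), the period $\Pi_1(1)$ at $u_0$ is regular, and its derivative $U'\to\mathfrak h'$ is an isomorphism. This isomorphism intertwines $\gamma$ and $\sigma$. So the fixed space of $\sigma$ has dimension $r$ and contains a regular vector.

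The fixed space is defined over $\mathbf R$, so $\sigma$ preserves a chamber. It is therefore a diagram automorphism of $A_{2r-1}$, $D_4$ or $E_6$, with $r$, $2$ or $4$ orbits respectively. By [26, §1], the centralizer of $\sigma$ in $W'$ acts on the fixed space as $W$ acts on $\mathfrak h$, and the two notions of regularity agree there. We identify the fixed space with $\mathfrak h$.

For $v\in U\oplus\mathcal E$ near $u_0$, the classes $\Pi_1(f)$ are $\gamma$-invariant, so they lie in $\mathfrak h$. The map $v\mapsto(\Pi_1(1),c)$ is an immersion into $\mathfrak h\times\mathcal E$, which has the same dimension. Its image is thus open. On this open set $u\in U$ and $P_f\in\mathfrak h$. By analytic continuation the same is true on the whole ball in $\mathfrak h\times\mathcal E$.

Finally, the components of $u(\lambda,0)$ are algebraically independent homogeneous $W$-invariants. The product of their degrees is $|W|$. Hence they generate the invariants. $\Box$

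We now fix the constant in the definition of $\Pi_p$ so that the quadratic component of $u(\lambda,0)$ is $\frac12\langle\lambda,\lambda\rangle$.

### Construction of $X_n$ and $\pi_n$

Let $f\in\mathbf C[\tau]$ have degree less than $m$. Define a $W$-invariant vector field $V_f$ on the ball in $\mathfrak h\times\mathcal E$ by
$$V_f(\lambda)=P_f,\qquad V_f(c)=\mathrm{pr}(fu),$$
where $\mathrm{pr}$ is the projection of $U\oplus\mathcal E$ onto $\mathcal E$.

For regular $\lambda$, both $(\lambda,c)$ and $v$ are local coordinates. The polynomials
$$R_i=\frac{\partial u}{\partial\lambda_i}$$
then form a basis of $U$. By (5) we may define vector fields $K_i^f$ by
$$K^f_i(v)=fR_i .$$
They depend linearly on $f$, and $K_i^1=\partial/\partial\lambda_i$. The next lemma is the key step.

**Lemma 3.** *We have $[\partial/\partial\lambda_i,V_f]=K_i^f$ and $[K_i^f,K_j^f]=0$.*

**Proof:** By (3),
$$\frac{\partial P_f}{\partial\lambda_i}=\frac{\partial}{\partial\lambda_i}\Pi_1(f)=-\Pi_2(fR_i)=K_i^f\,\Pi_1(1)=K^f_i(\lambda).$$
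Also $\partial\,\mathrm{pr}(fu)/\partial\lambda_i=\mathrm{pr}(fR_i)=K_i^f(c)$. This proves the first identity.

Taking $f=1$ in the displayed formula, we get $-\Pi_2(R_j)=\partial\lambda/\partial\lambda_j$. The right hand sides are constant and form a basis of $\mathfrak h$. In particular $\Pi_2$ is injective on $U$. Differentiating along $K_i^f$ and using (3) again gives
$$\Pi_2\big(K_i^fR_j\big)=2\,\Pi_3(fR_iR_j).$$
The right hand side is symmetric in $i,j$, and $K_i^fR_j$ lies in $U$. Therefore $K_i^fR_j=K_j^fR_i$, and
$$[K_i^f,K_j^f](v)=f\,\big(K_i^fR_j-K_j^fR_i\big)=0.\qquad\Box$$

By (K3) we can write $P_{\tau^n}=\sum_j\kappa_{nj}(I,c)\nabla I_j$. The functions $\kappa_{nj}$ and the components of $u$ are homogeneous power series in $(I,c)$. The $I_j$ have positive degrees, so the coefficient of each monomial in $c$ is a polynomial in $I$.

These series converge on a polydisc on which $(u,c)$ are coordinates. By homogeneity they converge on the union $\Omega$ of all its rescalings. This is an open set containing $\mathbf C^r\times\{0\}$. Again by homogeneity, $(u,c)$ are local coordinates on $\Omega$, and Lemma 3 holds over $\Omega$.

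Let $\mathcal N=\{(L,c):(I(L),c)\in\Omega\}$. With the fields $Y_j$ of Theorem 1, define
$$X_n=\sum_j\kappa_{nj}(I(L),c)\,Y_j+\mathrm{pr}(\tau^nu)\cdot\frac{\partial}{\partial c}.\tag{6}$$
This field is holomorphic on all of $\mathcal N$. In the coordinates $(\lambda,c,\theta)$ it acts as $V_{\tau^n}$ on $(\lambda,c)$ and annihilates $\theta$.

### Properties of $X_n$ and $\pi_n$

**Proof of Theorem 2:** Statement *ii)* is Lemma 2 *ii)*, and *vii)* follows from (6) and Theorem 1. Identities between holomorphic tensors need only be checked on the dense set where $\lambda$ and $\theta$ are defined.

For $f=\sum_{n<m}f_n\tau^n$, put $\pi_f=\sum f_n\pi_{n+1}$. By (4) and the first identity of Lemma 3,
$$\pi_f=\sum_iK_i^f\wedge\frac{\partial}{\partial\theta_i}.\tag{7}$$
The $K_i^f$ involve only $(\lambda,c)$, and they commute by Lemma 3. So all the vector fields in (7) commute, and $\pi_f$ is Poisson. This proves *i)*.

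Formula (7) also shows that any two functions of $(\lambda,c)$ are in involution, which is *iv)*.

Let $H$ be a linear function on $U\oplus\mathcal E$. By (7),
$$\pi_f\nabla\big(H(v)\big)=\sum_iH(fR_i)\frac{\partial}{\partial\theta_i}=\pi_1\nabla\big(H(fu)\big).\tag{8}$$
For $f=\tau^n$ and $H=H^l_p$, the function $H(fu)$ is the coefficient of $x^{l-1}\tau^{r_l-p-n}$ in $u$. For fixed $l$ it depends only on $p+n$, and it is zero if $p+n>r_l$. This proves *iii)*.

Now let $L\in M^\circ$. The $H^l_p$ are independent by Lemma 1, since $(u,c)$ are local coordinates on $\Omega$. Let $f\ne0$. Multiplication by $f$ is injective, so $H(fu)$ runs through all linear functions of $u$. By (8) and Lemma 1, $\pi_f$ maps the span of the $dH_p^l$ onto a space of dimension $r$.

This span has dimension $r+\dim\mathcal E$, so $\pi_f$ has corank at least $\dim\mathcal E$, and rank at most $2r$. The span is isotropic, so the rank is at least $2r$. This proves *v)*.

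Finally, each field $\pi_1\nabla H_p^l$ has the form $\sum A_i(\lambda,c)\,\partial/\partial\theta_i$. Its bracket with $X_n$ has the same form, and any two fields of this form commute. This proves *vi)*. $\Box$

*Remark:* The functions $H^l_{2-m}$ are Casimirs of $\pi_1,\dots,\pi_{m-1}$. Setting them equal to zero gives back the construction for $m-1$. The brackets therefore fit together into an infinite hierarchy.

### Examples

In these examples $m=2$.

**Type $A_r$.** Here $F=y^2+x^2+\prod(t-t_i)$. Up to a constant factor, $\lambda$ is the traceless part of $(t_0,\dots,t_r)$. A variation $\dot t_i=\xi_i$ with $\sum\xi_i=0$ changes $F$ by some $R\in U$, and the variation $tR$ corresponds to $\dot t_i=t_i\xi_i$. So (7) has the form found in [10] for the quadratic Toda bracket, and the adjoined Casimir plays the role of $\operatorname{tr}L$.

**Type $E_8$.** With the notation of (2), we have $F=y^2+x^3+t^5+A(t)x+B(t)$, where
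$$A=C_{-4}t^4+H_2t^3+H_8t^2+H_{14}t+H_{20},$$
$$B=C_6t^4+H_{12}t^3+H_{18}t^2+H_{24}t+H_{30}.$$
By (8), $A(\mu)$ and $B(\mu)$ are Casimirs of $\pi_2-\mu\pi_1$. Thus $F=0$ is an elliptic surface, and fixing the Casimirs of a member of the pencil means fixing one of its fibres.

**Type $E_7$.** In this case the series terminate.

**Proposition 1.** *For $E_7$ and $m=2$, the field $X_1$, the bracket $\pi_2$ and the functions $H^l_p$ are polynomial on $M\times\mathcal E=\mathbf C^{16}$.*

**Proof:** We have $c=c_1t^5+c_2xt^2$, where $c_1$ has degree $-2$ and $c_2$ has degree $4$. By homogeneity it suffices to show that $u$ and $P_t$ are polynomial in $(\lambda,c_2)$ when $c_1=1$.

Let $H$ be the coefficient of $t^4$, and put $t=t'-H/5$. Then $F$ becomes a member of the family listed for $E_8$, with no adjoined monomials. That family is homogeneous with positive degrees, so Lemma 2 holds for it globally, with polynomial maps.

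The vanishing lattice $E_7$ is the orthogonal complement of a root $\alpha$ in $E_8$. So the $E_8$ period is $\Lambda=\lambda+\xi\alpha$ for some number $\xi$. The coefficient of $xt'^3$ equals $1$, and it is a nonzero multiple of $\langle\Lambda,\Lambda\rangle$. Hence $\xi^2$ is a polynomial in $\lambda$.

The reflection in $\alpha$ changes the sign of $\xi$ and fixes $\lambda$. So all coefficients of $F$ in the variable $t'$ are even in $\xi$, and so is the $\mathfrak h$-component of $\Pi_1(t')$. They are therefore polynomials in $\lambda$.

The coefficient of $xt'^2$ is $c_2-3H/5$, so $H$ is a polynomial in $(\lambda,c_2)$. Returning to the variable $t$ gives the result. $\Box$

## V. THE NUMBER OF CASIMIRS

For $m=2$, Theorem 2 uses $k$ Casimirs. At least one is needed to start a chain. We now show that when $k=2$, one is not enough. We do not assume that the second bracket is homogeneous, or that the chain ends in a Casimir.

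**Theorem 3.** *Let $\mathfrak g$ be of type $D_r$ $(r\ge4)$, $F_4$, $E_6$, $E_7$ or $E_8$. Extend $\pi_1$ to $M^\circ\times\mathbf C$ with the new coordinate $H_0$ as a Casimir. On no neighbourhood of $M^\circ\times\{0\}$ do there exist a Poisson bracket $\pi_2$ and functions $H_1,\dots,H_r$ such that*
$$\pi_2\nabla H_{p-1}=\pi_1\nabla H_p,\qquad p=1,\dots,r,$$
*and such that the restrictions of $H_1,\dots,H_r$ to $M^\circ\times\{0\}$ generate the invariant polynomials.*

Suppose that they exist. We use the restrictions of $H_1,\dots,H_r$ as coordinates on $\mathfrak h/W$, and write $\partial_j=\partial/\partial H_j$.

### A condition on the actions

**Lemma 4.** *There are holomorphic functions $\beta_j$ on $\mathfrak h/W$ such that every linear function $\ell$ of $\lambda$, regarded as a multivalued function of $H_1,\dots,H_r$, satisfies*
$$(\partial_{j-1}+\beta_j\partial_r)\,\partial_i\ell=(\partial_{i-1}+\beta_i\partial_r)\,\partial_j\ell,\qquad2\le i,j\le r.\tag{9}$$

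**Proof:** For $0\le j<i\le r$, the Lenard relations give
$$\{H_i,H_j\}_1=\{H_{i-1},H_j\}_2=\{H_{i-1},H_{j+1}\}_1 .$$
By iteration, $H_0,\dots,H_r$ are in involution in both brackets. So the fields $\chi_p=\pi_1\nabla H_p$, $p\ge1$, commute and preserve both brackets. Near $M^\circ\times\{0\}$ they span the tangent spaces of the level sets of $(H_0,\dots,H_r)$, by Lemma 1.

The field $\pi_2\nabla H_r$ is tangent to these level sets and commutes with the $\chi_p$. Hence $\pi_2\nabla H_r=\sum\beta_j\chi_j$, with the $\beta_j$ locally constant on the level sets. On $M^\circ\times\{0\}$ the generic level sets are connected, so there the $\beta_j$ are holomorphic functions of $H_1,\dots,H_r$.

Take a loop in a regular semisimple level set in $M^\circ\times\{0\}$. Near its base point choose functions $\phi_j$ with $\chi_i\phi_j=\delta_{ij}$, and continue them along the loop. They return as $\phi_j+\nu_j(H_0,\dots,H_r)$.

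The function $\{\phi_i,\phi_j\}_2$ is annihilated by every $\chi_p$. It is therefore unchanged by the continuation. Since $\{\nu_i,\nu_j\}_2=0$, we obtain $\{\nu_i,\phi_j\}_2=\{\nu_j,\phi_i\}_2$. By the Lenard relations this reads
$$(\partial_{j-1}+\beta_j\partial_r)\nu_i=(\partial_{i-1}+\beta_i\partial_r)\nu_j .$$
For $i,j\ge2$ there is no derivative in $H_0$, so we may restrict to $H_0=0$.

There, by (4), $\phi_j$ differs from $\langle\partial_j\lambda,\theta\rangle$ by a function of $H_1,\dots,H_r$. If $\theta$ increases by $\nu$ along the loop, then $\nu_j=\partial_j\langle\lambda,\nu\rangle$. The level set is Zariski open in $T$, so the vectors $\nu$ obtained from loops span $\mathfrak h$. This proves (9). $\Box$

### Proof of Theorem 3

Apply (9) to a root $\alpha$, near a generic point of the image of its mirror. There $\alpha^2$ is a local equation of the discriminant, with nonzero differential $\sum\eta_j\,dH_j$. The most singular term of $\partial_i\partial_j\alpha$ is $-\eta_i\eta_j/4\alpha^3$. Hence, along the discriminant,
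$$\operatorname{rank}\begin{pmatrix}\eta_2&\cdots&\eta_r\\ \eta_1+\beta_2\eta_r&\cdots&\eta_{r-1}+\beta_r\eta_r\end{pmatrix}\le1.\tag{10}$$

The nonzero solutions of (10) are, up to scale, $(1,0,\dots,0)$ and the vectors defined by
$$\eta_r=1,\qquad\eta_{j-1}=\mu\eta_j-\beta_j,\qquad\mu\in\mathbf C .$$
Here $\eta_{r-p}$ is a monic polynomial of degree $p$ in $\mu$, with holomorphic coefficients. So (10) defines a closed submanifold $\mathcal C$ of the projectivized cotangent bundle of $\mathfrak h/W$, which is a bundle of rational normal curves. At each point its vertical tangent space has dimension one. We have shown that $\mathcal C$ contains the conormal directions of the discriminant at its generic points.

We now compute these directions from the singularity. Identify $\mathfrak h/W$ with $U$ by Lemma 2, with $c=0$. In the types under consideration $U$ contains $1$, $x$ and $\tau$, and at $y=0$ we may regard $F$ and the elements of $U$ as polynomials in $x,\tau$. Consider the map
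$$\iota(u,x,\tau)=\big(u,\ [R\mapsto R(x,\tau)]\big)$$
from $U\times\mathbf C^2$ to the projectivized cotangent bundle of $U$. It is an immersion, and it commutes with the projections to $U$.

Let $\Gamma\subset U\times\mathbf C^2$ be defined by $F=F_x=F_\tau=0$. These equations can be solved for the coefficients $u_1,u_x,u_\tau$ of $1,x,\tau$. So $\Gamma$ is smooth of dimension $r-1$. It projects with finite fibres into the discriminant, since the corresponding surfaces are singular.

Differentiating $F=0$ along $\Gamma$ shows that the tangent hyperplane of its image, at a generic point, is $\{R:R(x,\tau)=0\}$. Hence $\iota(\Gamma)\subset\mathcal C$.

In types $D$ and $E$, the polynomial $F_0(x,0,t)$ vanishes to third order at the origin. So the tangent space of $\Gamma$ at the origin contains the whole $(x,\tau)$-plane. This gives two independent vertical vectors tangent to $\mathcal C$, a contradiction.

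In type $F_4$ we have $F_0=x^3+\tau^2$ at $y=0$. The surface is also singular along $\Gamma'=\{F=F_x=\tau=0\}$, because $F_t=2tF_\tau$. The set $\Gamma'$ is smooth of dimension three, and the same argument gives $\iota(\Gamma')\subset\mathcal C$. At the origin,
$$T\Gamma=\{u_1=u_x=u_\tau+2\tau=0\},\qquad T\Gamma'=\{u_1=u_x=\tau=0\}.$$
The sum of these spaces contains the $(x,\tau)$-plane, and we reach the same contradiction. $\Box$

Theorems 2 and 3 together show that $k$ is the least number of Casimirs from which Lenard chains can reach a full set of generators of the invariants. It equals one for $A_r$, $B_r$, $C_r$, $G_2$, and two for $D_r$, $F_4$, $E_6$, $E_7$, $E_8$.

## REFERENCES

[1] M. Adler, Invent. Math. **50** (1979), 219–248.

[2] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.

[3] R. Bezrukavnikov, M. Finkelberg and I. Mirković, Equivariant homology and K-theory of affine Grassmannians and Toda lattices, Compos. Math. **141** (2005), 746–768.

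[4] O. I. Bogoyavlensky, On perturbations of the periodic Toda lattice, Comm. Math. Phys. **51** (1976), 201–209.

[5] R. Brouzet, Systèmes bihamiltoniens et complète intégrabilité en dimension 4, C. R. Acad. Sci. Paris **311** (1990), 895–898.

[6] P. A. Damianou, Master symmetries and R-matrices for the Toda lattice, Lett. Math. Phys. **20** (1990), 101–112.

[7] P. A. Damianou, Multiple Hamiltonian structures for Toda-type systems, J. Math. Phys. **35** (1994), 5511–5541; arXiv:1410.0191.

[8] P. A. Damianou, Multiple Hamiltonian structure of Bogoyavlensky–Toda lattices, Rev. Math. Phys. **16** (2004), 175–241; arXiv:nlin/0608018.

[9] P. A. Damianou and S. P. Kouzaris, Bogoyavlensky–Toda systems of type $D_N$, J. Phys. A **36** (2003), 1385–1399.

[10] L. Faybusovich and M. Gekhtman, Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices, Phys. Lett. A **272** (2000), 236–244.

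[11] R. L. Fernandes, Completely integrable bi-Hamiltonian systems, J. Dynam. Differential Equations **6** (1994), 53–69.

[12] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. **23** (1989), 94–106.

[13] I. M. Gelfand and I. Zakharevich, Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures, Selecta Math. **6** (2000), 131–183.

[14] Z. Hua and A. Polishchuk, Elliptic bihamiltonian structures from relative shifted Poisson structures, J. Topol. **16** (2023).

[15] J. Hurtubise and E. Markman, Surfaces and the Sklyanin bracket, Comm. Math. Phys. **230** (2002), 485–502.

[16] A. Ibort, F. Magri and G. Marmo, Bihamiltonian structures and Stäckel separability, J. Geom. Phys. **33** (2000), 210–228.

[17] B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. **85** (1963), 327–404.

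[18] B. Kostant, On Whittaker vectors and representation theory, Invent. Math. **48** (1978), 101–184.

[19] B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. **34** (1979), 195–338.

[20] W. Lerche and N. P. Warner, Exceptional SW geometry from ALE fibrations, Phys. Lett. B **423** (1998), 79–86.

[21] E. Looijenga, A period mapping for certain semi-universal deformations, Compositio Math. **30** (1975), 299–316.

[22] F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. **19** (1978), 1156–1162.

[23] J. M. Nunes da Costa and P. A. Damianou, Toda systems and exponents of simple Lie groups, Bull. Sci. Math. **125** (2001), 49–69.

[24] P. Slodowy, *Simple Singularities and Simple Algebraic Groups*, Lecture Notes in Math. 815, Springer, 1980.

[25] L. Solomon, Invariants of finite reflection groups, Nagoya Math. J. **22** (1963), 57–64.

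[26] R. Steinberg, *Endomorphisms of Linear Algebraic Groups*, Mem. Amer. Math. Soc. **80**, 1968.
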